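\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\newcommand{\sa}{\mbox{\upshape sa}}
\newcommand{\smin}{\mbox{\upshape smin}}

\title{The minimum number of strictly antipodal pairs of vertices of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for $1\le k\le d$ the least possible number of strictly antipodal
pairs of vertices of a $d$-dimensional polytope with $d+k$ vertices is the
smaller of $\binom{d+1}{2}+k-1$ and $\binom{d+k}{2}-2k(k-1)$. This solves a
problem of Makai, Martini, Nguyen, Soltan, and Talata. Together with earlier
results, it gives the least number of vertices of the difference body of a
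$d$-dimensional polytope with $n$ vertices for all $d$ and $n$. We also show
that the strictly antipodal pairs form a connected graph whenever $n<2d$.
\end{abstract}

\section{Introduction and main results}

The difference body $P-P$ is the standard centrally symmetric polytope
associated with a convex polytope $P$. Gr\"unbaum \cite{Gr} observed that its
vertices correspond to the strictly antipodal pairs of vertices of $P$, and the
extreme values of the number of such pairs have been studied ever since, see
\cite{MM1, MM2, NS} and the survey \cite{MS}. For a $d$-dimensional polytope
with $n$ vertices the minimum is known when $n\ge 2d-1$. Makai, Martini, Nguyen,
Soltan, and Talata \cite{Five} posed the problem of finding it in the remaining
range $d+2\le n\le 2d-2$, where their lower and upper bounds differ by a factor
of up to two. We solve this problem.

Throughout, a $d$-polytope is a convex polytope of dimension $d$ in $\R^d$. Two
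vertices $u$ and $v$ of a $d$-polytope $P$ are {\em strictly antipodal} if some
linear function attains its maximum on $P$ only at $u$ and its minimum on $P$
only at $v$. Equivalently, $u-v$ is a vertex of $P-P$. The vertices of $P$ and
the unordered strictly antipodal pairs form a graph $G(P)$. The words
{\em adjacent}, {\em neighbor}, and {\em degree} refer to this graph, not to the
1-skeleton of $P$. We write $\sa(P)$ for the number of edges of $G(P)$, so that
$P-P$ has $2\,\sa(P)$ vertices, and $\smin(d,n)$ for the minimum of $\sa(P)$
over all $d$-polytopes with $n$ vertices.

\subsection{The minimum}

Our main result is the following formula.

\begin{theorem}\label{main}
Let $d\ge 2$ and $1\le k\le d$. Then
$$\smin(d,d+k)=\min\left\{\binom{d+1}{2}+k-1,\ \ \binom{d+k}{2}-2k(k-1)\right\}.$$
\end{theorem}

For $k\ge 2$ the first expression gives the minimum when $k\le (2d-2)/3$, and
the second gives it when $k\ge (2d-2)/3$.

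The proof rests on two properties of the graph $G(P)$.

\begin{theorem}\label{connected}
If a $d$-polytope $P$ has fewer than $2d$ vertices, then $G(P)$ is connected.
\end{theorem}

\begin{theorem}\label{core}
If a $d$-polytope $P$ has $n\le 2d$ vertices, then $G(P)$ has a subgraph with at
least $d+1$ vertices in which every degree is at least $2d-n+1$.
\end{theorem}

The bound $2d$ in Theorem \ref{connected} cannot be raised, since the graph
$G(P)$ of a centrally symmetric polytope is a perfect matching. The two examples
of Section \ref{examples} show that neither $d+1$ nor $2d-n+1$ can be increased
in Theorem \ref{core}.

Let us compare Theorem \ref{main} with what was known. Every vertex has a
neighbor, so $\smin(d,n)\ge\lceil n/2\rceil$. For $d\ge3$ equality holds when
$n\ge 2d$ is even and when $n\ge 4d-1$ is odd \cite{MM1, MM2, NS}, while
$\smin(d,n)=2d$ for odd $n$ with $2d+1\le n\le 4d-1$ \cite[Theorem 2.4]{Five}.
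Dimensions $d\le 4$ are settled as well, see \cite{Five} and the references
there. For $n=d+k<2d$, both expressions in Theorem \ref{main} were obtained as
upper bounds in \cite[Theorem 2.3]{Five}. The same paper shows that
$\smin(d,2d-1)=3(d-1)$ and gives the general lower bound
$$\smin(d,d+k)\ge \frac{(d+k)(d-k+1)}{2},$$
see \cite[Theorems 2.15 and 2.18]{Five}. For $n=2d-2$ and $d\ge4$, for example,
these general bounds are $3d-3$ and $5d-9$; Theorem \ref{main} shows that the
latter is the true value. If the two supporting hyperplanes are allowed to
contain further vertices, one obtains the {\em antipodal} pairs. Nguyen and
Soltan \cite{NS} proved that the least number of those is
$\binom{d+1}{2}+k-1$. Thus requiring strictness lowers the minimum exactly when
$k\ge2$ and $k>(2d-2)/3$.

The idea of arguing by induction on $d$, projecting along a line so that one or
two vertices disappear, comes from \cite[Propositions 2.10 and 2.13]{Five}.
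There the loss of pairs is estimated by the degree of a single vertex. We count
the pairs lost at two vertices at once, and we use Theorems \ref{connected} and
\ref{core} to choose these vertices and to account for all other vertices that
disappear. No result of \cite{Five} is assumed in the proofs.

Section \ref{examples} recalls the extremal examples. Section \ref{projections}
describes how $G(P)$ behaves under projections and proves Theorem \ref{core},
and Section \ref{conn} proves Theorem \ref{connected}. The main estimate is in
Section \ref{loss}, and Theorem \ref{main} is deduced from it in Section
\ref{induction}. We end with a remark and two questions in Section
\ref{remarks}.

\section{Upper bounds}\label{examples}

For completeness, we verify the two upper bounds of \cite{Five}.

\begin{proposition}\label{upper}
Let $d\ge2$ and $1\le k\le d$. There are $d$-polytopes $P_1$ and $P_2$ with
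$d+k$ vertices such that
$$\sa(P_1)\le\binom{d+1}{2}+k-1\quad\text{and}\quad
\sa(P_2)\le\binom{d+k}{2}-2k(k-1).$$
\end{proposition}

\proof
Let $S\subset\R^{d-1}$ be a regular simplex inscribed in the unit sphere. Choose
distinct interior points $s_1,\ldots,s_{k-1}$ of $S$ and a number $c>0$ such
that $S$ contains the balls of radius $c$ about these points. For
$0<\epsilon<c$ let $P_1$ be the convex hull of $S\times\{0\}$, the apex
$p=(0,1)$, and the points
$$q_i=\bigl(s_i,\ -\epsilon(1-|s_i|^2)\bigr)\quad\text{for}\quad i=1,\ldots,k-1.$$
The points $q_i$ and the vertices of $S\times\{0\}$ lie on a paraboloid, and $p$
lies above it and is the unique highest point of $P_1$. Hence $P_1$ has $d+k$
vertices.

Suppose that a non-zero function $f(s,x)=\langle y,s\rangle-tx$ attains its
maximum on $P_1$ at $q_i$. Comparing with $S\times\{0\}$, we get
$t\epsilon(1-|s_i|^2)\ge c|y|$, so $t>0$ and $|y|<t$. Then $f(p)=-t$, while
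$f\ge-|y|>-t$ at all other vertices. Thus $p$ is the only neighbor of $q_i$, and
the first inequality follows.

Let $P_2$ be a $(d-k)$-fold pyramid over the cross-polytope with the vertices
$\pm e_1,\ldots,\pm e_k$. If $u$ and $v$ are distinct vertices of the
cross-polytope with $u\ne-v$, then a linear function maximized only at $u$ is
minimized at $-u$, so $u$ and $v$ are not adjacent. There are $2k(k-1)$ such
pairs.
\endproof

\section{Strictly antipodal pairs and projections}\label{projections}

In this section $P$ is a $d$-polytope with the vertex set $X$, and $d\ge2$
except in Lemma \ref{order}. We write
$$|X|=n=d+k=2d-r$$
and call $r$ the {\em deficiency} of $P$.

\subsection{Movable vertices}

Fix a vector $z\ne0$. We call a vertex $u$ {\em movable} (in the direction $z$)
if $u+tz\in P$ for some $t>0$. The next lemma is standard, cf.
\cite[Lemma 2.12]{Five}.

\begin{lemma}\label{movable}
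Two distinct vertices of $P$ are non-adjacent if and only if there is a vector
$z\ne 0$ for which both are movable.
\end{lemma}

\proof
Let $u$ and $v$ be movable. A linear function $f$ maximized only at $u$
satisfies $f(z)<0$, and one minimized only at $v$ satisfies $f(z)>0$. Hence $u$
and $v$ are not adjacent.

Conversely, let $N_u$ be the cone of linear functions that attain their maximum
on $P$ at $u$. Its interior consists of the functions maximized only at $u$. If
$u$ and $v$ are not adjacent, then $N_u$ and $-N_v$ have disjoint interiors. By
separation, there is $z\ne0$ with $f(z)\le0$ for all $f\in N_u\cup N_v$. Since
the cone polar to $N_u$ is spanned by $P-u$, and likewise for $v$, both vertices
are movable.
\endproof

\subsection{Clusters and lifts}\label{clusters}

Let $\pi:\R^d\longrightarrow\R^{d-1}$ be a linear map with the kernel $\R z$,
and let $Q=\pi(P)$. For a vertex $a$ of $Q$, the face $P\cap\pi^{-1}(a)$ is a
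vertex of $P$ or a segment parallel to $z$. We denote its endpoints by $a^-$ and
$a^+$, where $a^+-a^-$ is a non-negative multiple of $z$, and we put
$X_a=\{a^-,a^+\}$. A vertex of $P$ that lies in no $X_a$ is {\em hidden}.

A {\em cluster} is a set $X_a$ with two elements or a set consisting of one
hidden vertex. We denote the number of clusters by $\lambda$. Then $Q$ has
$n-\lambda$ vertices, and its deficiency is
\begin{equation}\label{rprime}
r'=r+\lambda-2.
\end{equation}
If $u\in X_a$ is movable, then $u=a^-\ne a^+$. Conversely, if $a^-\ne a^+$, then
$a^-$ is movable and $a^+$ is not. Therefore every movable vertex lies in a
cluster, and distinct movable vertices lie in distinct clusters.

The following observation appears in \cite[Lemma 2.2]{Five}.

\begin{lemma}\label{lift}
If $ab$ is an edge of $G(Q)$, then $a^+b^-$ and $a^-b^+$ are edges of $G(P)$.
\end{lemma}

\proof
Let $g$ be maximized on $Q$ only at $a$ and minimized only at $b$, and let $h$
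be a linear function with $h(z)>0$. For small $\epsilon>0$ the functions
$g\circ\pi+\epsilon h$ and $g\circ\pi-\epsilon h$ certify the two edges.
\endproof

We call these edges the {\em lifts} of $ab$. They coincide if and only if
neither $X_a$ nor $X_b$ is a cluster. Every element of $X_a$ is an endpoint of
a lift of $ab$, and different edges of $G(Q)$ have different lifts.

\subsection{The core}\label{thecore}

Theorem \ref{core} follows from a statement about orderings of the vertices.

\begin{lemma}\label{order}
Let $x_1,\ldots,x_n$ be any ordering of the vertices of a $d$-polytope. Then for
some $i\le k$ the vertex $x_i$ has at least $r+1$ neighbors $x_j$ with $j>i$.
\end{lemma}

\proof
We use induction on $d$. If $x_1$ is adjacent to all of $x_{k+1},\ldots,x_n$,
then it has at least $d\ge r+1$ later neighbors. This covers $d=1$.

Otherwise $x_1$ is not adjacent to some $x_j$ with $j>k$. By Lemma
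\ref{movable} we may choose $z$ so that both are movable. Then $\lambda\ge2$, so
$r'\ge r$, and $Q$ has $(d-1)+k'$ vertices with $k'=k+1-\lambda$.

Represent every vertex $a$ of $Q$ by the earliest element of $X_a$, and order
the vertices of $Q$ as their representatives. Exactly $\lambda$ vertices of $P$
are not representatives, one in each cluster. The one in the cluster of $x_j$
has index at least $j>k$. Hence at least $k-(\lambda-1)=k'$ of
$x_1,\ldots,x_k$ are representatives.

By induction, one of the first $k'$ vertices of $Q$, say $a$, has at least
$r'+1$ later neighbors $b$. The representative $x_i$ of $a$ has $i\le k$. By
Lemma \ref{lift} it has a neighbor in each of these sets $X_b$, and all elements
of $X_b$ come after $x_i$.
\endproof

\smallskip\noindent{\it Proof of Theorem \ref{core}: \ }
Starting with $G(P)$, repeatedly delete a vertex whose degree in the remaining
graph is at most $r$. If we could delete $k$ vertices, then an ordering that
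begins with them, in the order of deletion, would contradict Lemma \ref{order}.
So the process stops with at least $n-k+1=d+1$ vertices left.
\endproof

We call the remaining graph $H$ the {\em core} of $G(P)$. We denote its vertex
set by $U$ and the degree of $u\in U$ in $H$ by $\delta(u)$. The core is an
induced subgraph, and
\begin{equation}\label{corefacts}
|U|\ge d+1,\qquad \delta(u)\ge r+1,\qquad
\sa(P)\le\frac12\sum_{u\in U}\delta(u)+r\,(n-|U|).
\end{equation}

\section{Connectivity}\label{conn}

Here we prove Theorem \ref{connected}. Consider a polytope $E\subset\R^d$, not
necessarily full-dimensional, whose vertices are colored with two colors. A
one-dimensional face of $E$ is {\em mixed} if its endpoints have different
colors. Let $W(E)$ be the linear span of the directions of the mixed faces.

A linear function $g$ is {\em generic} for $E$ if it takes distinct values at
distinct vertices. In this case $\chi_E(g)$ denotes the color of the vertex that
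maximizes $g$.

\begin{lemma}\label{colors}
Let $E$ and $E'$ be colored polytopes in $\R^d$.
\begin{itemize}
\item[(1)] If $h$ vanishes on $W(E)$ and both $g$ and $g+h$ are generic for $E$,
then $\chi_E(g+h)=\chi_E(g)$.
\item[(2)] If $\chi_E(g)=\chi_{E'}(g)$ for all $g$ that are generic for both
polytopes, then $W(E)=W(E')$.
\end{itemize}
\end{lemma}

\proof
(1) For every real $t$, the function $g+th$ is non-constant on each mixed face.
Hence the face of $E$ that maximizes $g+th$ contains no mixed face. Since the
1-skeleton of a polytope is connected, all vertices of this face have the same
color. A small change of $t$ replaces the face by one of its subfaces, so the
color does not depend on $t$.

(2) By symmetry, it suffices to show that a linear function $h$ vanishing on
$W(E')$ is constant on every mixed face $I$ of $E$. Suppose it is not. Let $g_0$
attain its maximum on $E$ exactly on $I$. For small $\epsilon>0$ the functions
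$g_0-\epsilon h$ and $g_0+\epsilon h$ have unique maxima, at different endpoints
of $I$. Choose $g$ close to $g_0-\epsilon h$ so that $g$ and $g+2\epsilon h$ are
generic for both polytopes. Then $\chi_E$ takes different values at these two
functions, while by (1) $\chi_{E'}$ takes the same value. This is a
contradiction.
\endproof

\smallskip\noindent{\it Proof of Theorem \ref{connected}: \ }
Since $d+1\le n<2d$, we have $d\ge2$. Suppose that $G(P)$ is disconnected. Color
the vertices of $P$, using both colors, so that adjacent vertices have the same
color. Then $P$ has a mixed face, which lies in some facet $F$. Let $f$ be
maximized on $P$ exactly on $F$, and let $F'$ be the face that minimizes $f$.
Put $W=W(F)$ and $w=\dim W$, so that $1\le w\le d-1$.

Let $g$ be generic for $F$ and $F'$. For small $\epsilon>0$ the function
$f+\epsilon g$ is maximized on $P$ only at the vertex of $F$ that maximizes $g$,
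and minimized only at the vertex of $F'$ that minimizes $g$. These two vertices
are adjacent, so they have the same color. Applying Lemma \ref{colors}(2) to $F$
and $-F'$, we get $W(F')=W$. In particular, $F'$ has at least $w+1$ vertices.

The image of $F$ in $\R^d/W$ is a polytope of dimension $d-1-w$, so it has at
least $d-w$ vertices. Their preimages in $F$ are pairwise disjoint faces. Let
$E$ be one of them. Then $E$ is the face of $F$ that maximizes some $h$
vanishing on $W$. If $g$ is generic for $F$ and $t$ is large, then
$$\chi_E(g)=\chi_F(g+th)=\chi_F(g)$$
by Lemma \ref{colors}(1). Hence $W(E)=W$ by Lemma \ref{colors}(2), and $E$ has
at least $w+1$ vertices.

Since $F$ and $F'$ are disjoint, we conclude that
$$n\ge(d-w)(w+1)+(w+1)=2d+(w-1)(d-1-w)\ge 2d,$$
which is a contradiction.
\endproof

\section{The pairs lost in a projection}\label{loss}

It is convenient to subtract the number of vertices from the number of pairs.
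For a polytope $P$ with $n$ vertices we put
$$\Phi(P)=\sa(P)-n.$$
A projection may remove many vertices besides the one or two that we choose. The
next proposition shows that, apart from an error $\tau$ that can occur only for
$r\le2$, each of these additional vertices takes a pair of its own with it. We
keep the notation of Section \ref{projections}.

\begin{proposition}\label{drop}
Let $P$ have deficiency $r\ge1$, let $z\ne0$, and let $M\subset U$ be a set of
movable vertices with $1\le|M|\le\min\{2,r\}$. Then there is an integer
$\tau\ge0$ such that
\begin{equation}\label{dropineq}
\Phi(P)-\Phi(Q)\ge\sum_{m\in M}\delta(m)-2|M|+1-\tau .
\end{equation}
Moreover, if $\tau>0$, then
$$|M|=r,\qquad\lambda\ge r+2\tau,\qquad\text{and}\qquad
\delta(m)\ge2\tau\quad\text{for all}\quad m\in M.$$
\end{proposition}

\proof
By a {\em class} we mean either a single edge of $G(P)$ that is not a lift, or a
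pair of distinct lifts of one edge of $G(Q)$. The classes are disjoint, and
their number is $\sa(P)-\sa(Q)$. We record three properties, which follow from
Section \ref{clusters}.
\begin{itemize}
\item Every edge of $G(P)$ with an endpoint in a cluster belongs to a class.
\item Two different edges at a vertex of a cluster belong to different classes.
Indeed, two distinct lifts of an edge can share a vertex $u$ only if $\{u\}$ is
one of the sets $X_a$.
\item The sets $X_a$ and the hidden vertices partition $X$, and all edges of a
class join the same two (possibly equal) parts of this partition.
\end{itemize}

The vertices of $M$ lie in $|M|$ distinct clusters, which we call {\em marked}.
A class is {\em reserved} if it contains an edge of the core $H$ with an
endpoint in $M$. Each $m\in M$ gives rise to $\delta(m)$ reserved classes. If
$M=\{v,w\}$, then $v$ and $w$ are not adjacent by Lemma \ref{movable}. So a
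class that arises from both consists of the two lifts of an edge of $G(Q)$ and
joins the two marked clusters. There is at most one such class. Hence the number
of reserved classes is at least
\begin{equation}\label{reserved}
\sum_{m\in M}\delta(m)-|M|+1 .
\end{equation}

Next, we define a multigraph $T$ whose nodes are the $\lambda-|M|$ unmarked
clusters. Every unreserved class that meets an unmarked cluster gives one edge
of $T$. If the class joins two different unmarked clusters, it is an edge
between them. Otherwise it is a loop at the only unmarked cluster that it meets.
Let $\tau$ be the number of connected components of $T$ that are trees, that is,
contain no cycles, multiple edges, or loops. Then $T$ has at least
$\lambda-|M|-\tau$ edges. Adding this to (\ref{reserved}) and subtracting
$\lambda$, we obtain (\ref{dropineq}).

It remains to examine the tree components. Let $C$ be an unmarked cluster, and
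let $\rho(C)$ be the number of reserved classes that meet $C$. Each such class
contains an edge $mu$ of $H$ with $m\in M$ and $u\in C$. By Lemma \ref{movable}
the vertex $u$ is not movable, and $C$ has at most one vertex that is not
movable. It follows that $\rho(C)$ is the number of $m\in M$ that are joined to
$C$ by an edge of $H$. In particular, $\rho(C)\le|M|$, and $\rho(C)=0$ if
$C\cap U=\emptyset$.

Let $T_0$ be a tree component, and let $Y\subset X$ be the union of its
clusters. Suppose that $Y\cap U=\emptyset$. Then no reserved class meets $Y$.
Since $T_0$ has no loops, no edge of $G(P)$ joins $Y$ to $X\setminus Y$. As
$M\subset X\setminus Y$, this contradicts Theorem \ref{connected}.

Therefore the clusters of $T_0$ that meet $U$ span a non-empty subforest $T_1$.
Let $C$ be a node of $T_1$ and let $u\in C\cap U$. The edges of $H$ at $u$ belong
to at least $r+1$ different classes. Each unreserved one is an edge of $T_0$
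leading to another cluster that meets $U$. Hence the degree of $C$ in $T_1$ is
at least
$$r+1-\rho(C)\ge r+1-|M|\ge1 .$$
So $T_1$ has no isolated nodes, and thus has at least two leaves. For a leaf $C$
both inequalities are equalities, that is, $\rho(C)=|M|=r$.

Consequently, if $\tau>0$, then $|M|=r$ and there are at least $2\tau$ unmarked
clusters, each of which is joined to every $m\in M$ by an edge of $H$. This
proves the last assertion.
\endproof

\section{The lower bound}\label{induction}

In this section we complete the proof of Theorem \ref{main}.

\subsection{The target function}

Subtracting $n=d+k=2d-r$ from the two expressions in Theorem \ref{main}, we
obtain
$$\alpha(d)=\binom d2-1\quad\text{and}\quad
\beta(d,r)=\frac{r(4d-3r-1)}{2}-d .$$
For $0\le r\le d-1$ let $\varphi(d,r)=\min\{\alpha(d),\beta(d,r)\}$. By
Proposition \ref{upper}, it remains to prove that
\begin{equation}\label{goal}
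\Phi(P)\ge\varphi(d,r)\quad\text{for every $d$-polytope $P$ of deficiency $r\ge 0$.}
\end{equation}
A direct computation gives
\begin{equation}\label{compare}
\beta(d,r)-\alpha(d)=\frac{(d-1-r)(3r-2-d)}{2}.
\end{equation}
Thus $\varphi(d,r)=\alpha(d)$ for $d\le3r-2$ and $\varphi(d,r)=\beta(d,r)$ for
$d\ge3r-2$.

\begin{lemma}\label{numerics}
The function $\varphi$ has the following properties.
\begin{itemize}
\item[(1)] If $0\le r<r'\le d-1$, then $\varphi(d,r')\ge\varphi(d,r)$. The
inequality is strict if $d>3r-2$.
\item[(2)] If $1\le r\le d-1$, then $\varphi(d,r)\le\varphi(d-1,r-1)+2d-r-2$.
\item[(3)] If $1\le r\le d-2$, then $\varphi(d,r)\le\varphi(d-1,r)+d-1$. If in
addition $d\ge3r-1$ or $r\le2$, then $\varphi(d,r)\le\varphi(d-1,r)+2r-1$.
\end{itemize}
\end{lemma}

\proof
The function $\beta(d,r)$ is concave in $r$, and $\beta(d,d-1)=\alpha(d)$. So
$\beta(d,r')$ is at least a convex combination of $\beta(d,r)$ and $\alpha(d)$
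in which the latter has a positive coefficient. If $d>3r-2$, then
$\beta(d,r)<\alpha(d)$ by (\ref{compare}). This proves (1).

For the other parts we use the identities
$$\alpha(d)-\alpha(d-1)=d-1,\qquad \beta(d,r)-\beta(d-1,r)=2r-1,$$
$$\beta(d,r)-\beta(d-1,r-1)=2d-r-2 .$$
Since $2d-r-2\ge d-1$, they imply (2).

If $d\le3r-1$, then $\varphi(d-1,r)=\alpha(d-1)$, so
$\varphi(d,r)-\varphi(d-1,r)\le d-1$. If $d\ge3r-1$, then
$\varphi(d-1,r)=\beta(d-1,r)$, so this difference is at most $2r-1\le d-1$. The
only case with $r\le2$ and $r+2\le d<3r-1$ is $r=2$, $d=4$, and there
$d-1=2r-1$. This proves (3).
\endproof

\subsection{The induction}

\noindent{\it Proof of Theorem \ref{main}: \ }
We prove (\ref{goal}) by induction on $d$. If $r=d-1$, then $P$ is a simplex,
$G(P)$ is complete, and $\Phi(P)=\alpha(d)$. If $r=0$, then, since every vertex
has a neighbor, $\Phi(P)\ge-d=\beta(d,0)$. This settles $d\le2$, and from now on
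we assume that $1\le r\le d-2$.

Suppose first that some vertex $v$ is adjacent to all other vertices. Choose $z$
so that $v$ is movable and $z$ is not parallel to any one-dimensional face of
$P$. Then $v$ is hidden. If $\lambda=1$, then $Q$ has deficiency $r-1$. The
lifts of the edges of $G(Q)$ avoid $v$, so
$$\Phi(P)\ge\Phi(Q)+n-2\ge\varphi(d-1,r-1)+2d-r-2\ge\varphi(d,r)$$
by induction and Lemma \ref{numerics}(2), and we are done.

On the other hand, if a vertex $v$ has a non-neighbor, then Lemma \ref{movable}
provides a direction $z$ for which $v$ is movable and $\lambda\ge2$. We may
therefore assume that
\begin{equation}\label{assume}
\text{every vertex of $P$ is movable for some $z$ with $\lambda\ge2$.}
\end{equation}
Whenever $\lambda\ge2$, we have $r\le r'\le d-2$ by (\ref{rprime}). Hence, by
induction and Lemma \ref{numerics}(1),
\begin{equation}\label{hyp}
\Phi(Q)\ge\varphi(d-1,r')\ge\varphi(d-1,r).
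\end{equation}
We now distinguish three cases.

\smallskip\noindent{\it Case 1: $r\ge2$ and some $v\in U$ is adjacent to all
other vertices of $U$.}
Then $\delta(v)\ge d$ by (\ref{corefacts}). Choose $z$ for $v$ as in
(\ref{assume}), and apply Proposition \ref{drop} with $M=\{v\}$. Since $|M|<r$,
we have $\tau=0$. Therefore
$$\Phi(P)\ge\Phi(Q)+d-1\ge\varphi(d,r)$$
by (\ref{hyp}) and Lemma \ref{numerics}(3).

\smallskip\noindent{\it Case 2: $r\le2$ and Case 1 does not apply.}
If $r=1$, let $M$ consist of one vertex of $U$, and choose $z$ as in
(\ref{assume}). If $r=2$, let $M$ consist of two non-adjacent vertices of $U$,
and choose $z$ by Lemma \ref{movable}. In both situations $|M|=r$ and
$\lambda\ge2$. By Lemma \ref{numerics}(3) it suffices to show that
\begin{equation}\label{need}
\Phi(P)\ge\varphi(d-1,r)+2r-1 .
\end{equation}
We apply Proposition \ref{drop} and (\ref{hyp}).
\begin{itemize}
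\item If $\tau=0$, then $\Phi(P)-\Phi(Q)\ge r(r+1)-2r+1=2r-1$, since
$r\in\{1,2\}$.
\item If $\tau\ge2$, then
$\Phi(P)-\Phi(Q)\ge2r\tau-2r+1-\tau=(2r-1)(\tau-1)\ge2r-1$.
\item If $\tau=1$, then $\Phi(P)-\Phi(Q)\ge2r-2$ and $\lambda\ge r+2$. Hence
$r'\ge2r>r$ and $d-1\ge r'+1\ge 2r+1>3r-2$. By Lemma \ref{numerics}(1), the
second inequality in (\ref{hyp}) is strict, so $\Phi(Q)\ge\varphi(d-1,r)+1$.
\end{itemize}
Thus (\ref{need}) holds for every value of $\tau$.

\smallskip\noindent{\it Case 3: $r\ge3$ and Case 1 does not apply.}
Let $v\in U$ be a vertex for which $\Delta=\delta(v)$ is largest, and let
$w\in U$ be any vertex different from $v$ and not adjacent to it. Choose $z$ so
that both are movable. Then $\lambda\ge2$, and Proposition \ref{drop} with
$M=\{v,w\}$ has $\tau=0$. Together with (\ref{hyp}) and (\ref{corefacts}) this
gives
\begin{equation}\label{pair}
\Phi(P)\ge\varphi(d-1,r)+\Delta+\delta(w)-3\ge\varphi(d-1,r)+2r-1 .
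\end{equation}
By Lemma \ref{numerics}(3) we are done if $d\ge3r-1$. We are also done if
$\Delta+\delta(w)\ge d+2$ for some choice of $w$.

Suppose, then, that $d\le3r-2$ and that
\begin{equation}\label{low}
\delta(w)\le d+1-\Delta\quad\text{for all non-neighbors $w\ne v$ of $v$ in $U$.}
\end{equation}
We show that $G(P)$ has too few edges for this to be possible. Since
$\delta(w)\ge r+1$, we have $r<\Delta\le d-r=k$. Since also
$\delta(w)\le\Delta$, every such $w$ satisfies $\delta(w)\le(d+1)/2\le 2r$.

Let us estimate the contributions of the vertices to the last bound in
(\ref{corefacts}).
\begin{itemize}
\item The vertex $v$ and its $\Delta$ neighbors in $H$ contribute at most
$\Delta/2$ each.
\item As $|U|\ge d+1$, we can select $d-\Delta$ non-neighbors of $v$ in $U$. By
(\ref{low}) they contribute at most $(d+1-\Delta)/2$ each.
\item Each of the remaining $k-1$ vertices is a non-neighbor of $v$ in $U$ or
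lies outside $U$, so it contributes at most $r$.
\end{itemize}
Hence
$$\sa(P)\le\binom{\Delta+1}{2}+\binom{d-\Delta+1}{2}+(k-1)r .$$
The right-hand side is a convex function of $\Delta$, and it takes the same
value at $\Delta=r$ and at $\Delta=k$. Therefore
$$\sa(P)\le\binom{k+1}{2}+\binom{r+1}{2}+(k-1)r=\binom{d+1}{2}-r,$$
and so
$$\Phi(P)\le\binom{d+1}{2}-2d=\alpha(d-1).$$
But $d-1\le3r-2$, so $\varphi(d-1,r)=\alpha(d-1)$, and (\ref{pair}) gives
$\Phi(P)\ge\alpha(d-1)+2r-1$. This contradiction completes the proof.
\endproof

\section{Concluding remarks}\label{remarks}

\subsection{Pairs that are not strictly antipodal}

Theorem \ref{main} says that the largest number of pairs of vertices of a
$d$-polytope with $d+k\le 2d$ vertices that are {\em not} strictly antipodal is
$$\max\left\{\binom{k-1}{2}+(k-1)d,\ \ 2k(k-1)\right\}.$$
This resembles the Erd\H os--Gallai bound \cite{EG} on the number of edges of a
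graph without $k$ disjoint edges, which also has two extremal configurations.
However, the complement of $G(P)$ can contain many more than $k-1$ disjoint
edges. For example, the join of $k-1$ parallelograms has dimension $d=3k-4$ and
$d+k$ vertices. Choosing two opposite sides in each parallelogram, we obtain
$2(k-1)$ disjoint pairs, none of which is strictly antipodal.

\subsection{Open questions}

The proof leaves two natural questions unanswered.
\begin{itemize}
\item Which polytopes attain the bound of Theorem \ref{main}? In particular, for
$(2d-2)/3<k\le d$ and $k\ge 2$, is every extremal polytope a $(d-k)$-fold
pyramid over a centrally symmetric $k$-dimensional cross-polytope?
\item Theorem \ref{main} concerns the vertices of $P-P$. What is the least number
of $j$-dimensional faces of $P-P$ for $j\ge1$, when $P$ is a $d$-polytope with
$n<2d$ vertices?
\end{itemize}

\end{document}
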